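\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\def\Sph{\mathbb{S}^{n-1}}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\eps{\varepsilon}
\def\WF{\mathcal{WF}}
\def\cW{\mathcal W}
\def\cP{\mathcal P}
\def\cG{\mathcal G}
\def\Id{\mathrm{Id}}
\def\op{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{Sharp rates for the approximation of neural networks by Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the functional transportation distance between a random two-layered network and its Gaussian limit. Let $k$ be the width and $n$ the input dimension. For a polynomial activation of degree $d\ge2$, the distance in the uniform norm is of order $n^{(d+1)/2}/k$, apart from an explicit lattice obstruction, as soon as $k$ exceeds $n^{d-1}$ by a polylogarithmic factor. For $k\ll n^{d-1}$, Gaussian approximation fails. For the ReLU we find the distance in $L^2$, up to absolute constants, for all $n$ and $k$. In fixed dimension $n\ge3$ it is of order $k^{-3/(2n-2)}$. For an arbitrary activation and polynomial width, we compute the limit of the distance as $n\to\infty$.
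\end{abstract}

\section{Introduction}
A wide neural network with random weights resembles a Gaussian process. This observation of Neal \cite{neal} underlies much of the theory of infinitely wide networks, and it raises the question of how wide a network has to be. On a fixed finite set of inputs the answer is well understood. With a Gaussian output layer and a non-degenerate covariance, the error is of order at most $1/k$ at width $k$ \cite{fhmnp,trevisan,cp}. Less is known when the network is regarded as a random function.

Eldan, Mikulincer and Schramm \cite{ems} gave the first rates for this functional problem. For inputs on the sphere of $\RR^n$ and a polynomial activation of degree $d$, they bounded a transportation distance in the uniform norm by $C(n^{5d-1/2}/k)^{1/6}$. For the ReLU they obtained a logarithmic rate in $L^2$. Klukowski \cite{klu}, working in $L^2$ with spherical weights, improved these rates to $k^{-1/2}$ and $k^{-3/(4n-2)}$, and suggested that the first is sharp. For fixed $d$, his Stein kernel computation gives $C(n^{d-1}/k)^{1/2}$. The rate $k^{-1/2}$ for polynomials was recently proved in the uniform norm on compact sets \cite{wag}. A general central limit theorem of Fang, Su, Wang and Wang \cite{fsww}, applied to the spectrum of the ReLU, gives $k^{-3/(2n+4)}$ for fixed $n$. Other metrics and deep networks are treated in \cite{cmsv,bgrs,fhmnp}.

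Polynomial networks are closely related to sums of random rank-one tensors \cite{mik}. De and Kunisky \cite{dk} found the total variation threshold for the off-diagonal part of such a sum of order $d$. For odd $d$ they also bound the Euclidean Wasserstein distance by $Cn^d/k$ when $k\ge Cn^d$. After normalization this is the $L^2$ rate of Theorem \ref{thm:poly} below, in their model and in that range of $k$.

In this paper we prove upper and lower bounds that match, in the width and in the dimension:
\begin{itemize}
\item For polynomial activations we find the order of the distance in both norms of \cite{ems}, for all widths outside a polylogarithmic window around $n^{d-1}$. The rate in $k$ is typically $1/k$.
\item For the ReLU we find the order of the distance in $L^2$, with no restriction on $n$ and $k$.
\item For every square-integrable activation we show that, in high dimension, a network of width between $n^{d-1}$ and $n^d$ is Gaussian exactly in its first $d$ Hermite levels.
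\end{itemize}

The upper bounds share one idea. Expansions beyond the first order involve high derivatives of a test function. These are usually absorbed by added Gaussian noise, which limits the rate. We let disjoint groups of neurons absorb one derivative each. It then suffices to construct a well-behaved score for a single group. Splitting a sum in this way is familiar in dimension one \cite{bcg}; the work here lies in constructing scores when the number of neurons is comparable to the number of features, or smaller.

\paragraph{Organization:} Section \ref{sec:back} fixes the model and the tools, and Section \ref{sec:res} states the theorems. Polynomial activations are treated in Section \ref{sec:poly}. Section \ref{sec:gen} deals with general activations and then with the ReLU.

\section{Background}\label{sec:back}
Fix $n\ge2$. Let $w,w_i$ be standard Gaussians in $\RR^n$ and $s,s_i$ uniform signs, all independent. Let $\gamma$ be the standard Gaussian measure on $\RR$, and expand $\sigma\in L^2(\gamma)$ as $\sum_m\hat\sigma_mh_m$ in the orthonormal Hermite polynomials. As in \cite{ems}, the network is
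$$\cP_k\sigma(x)=\frac1{\sqrt k}\sum_{i=1}^ks_i\sigma(w_i\cdot x),\qquad x\in\Sph .$$
Its limit $\cG_\sigma$ is the centered Gaussian process with the same covariance, $\sum_m\hat\sigma_m^2(x\cdot y)^m$. The two distances are
$$\WF_2(\cP,\cP')=\inf\big(\EE\|\cP-\cP'\|_{L^2}^2\big)^{1/2},\qquad \WF_\infty(\cP,\cP')=\inf\EE\|\cP-\cP'\|_\infty ,$$
where the infima are over couplings and $\Sph$ carries the uniform probability measure.

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\cW_q$ for the Euclidean Wasserstein distance, and $\|U\|_q=(\EE|U|^q)^{1/q}$. An unadorned $\|\cdot\|$ is an arbitrary seminorm. The letters $Z,Z_j$ denote independent standard Gaussian vectors. A test function is smooth and bounded, with bounded derivatives of all orders.

Let $\Pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$. Let $D_\ell$ be their dimension, which is non-decreasing in $\ell$, and $\Phi_\ell:\Sph\to\RR^{D_\ell}$ an orthonormal basis. Then $|\Phi_\ell|^2\equiv D_\ell$, and by the Funk--Hecke formula
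\begin{equation}\label{eq:fh}
\Pi_\ell\,\sigma(w\,\cdot)=a_\ell(|w|)\,\langle\Phi_\ell(w/|w|),\Phi_\ell(\cdot)\rangle
\end{equation}
for some function $a_\ell$. Put $v_\ell=\EE\|\Pi_\ell\sigma(w\,\cdot)\|_{L^2}^2$, so that the covariance acts on degree $\ell$ as $v_\ell/D_\ell$. Each kernel $(x\cdot y)^m$ is positive semi-definite, and computing the eigenvalue of $(x\cdot y)^\ell$ on degree $\ell$ gives
\begin{equation}\label{eq:vl}
v_\ell\ \ge\ \hat\sigma_\ell^2\,\frac{\ell!\,D_\ell}{n(n+2)\cdots(n+2\ell-2)},
\end{equation}
with equality if $\sigma$ is a polynomial of degree $\ell$. The fraction tends to $1$ as $n\to\infty$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $F$ is a Hilbert-valued polynomial of degree $D$ in independent Gaussians and signs, then $\|F\|_q\le(q-1)^{D/2}\|F\|_2$ for $q\ge2$. In any normed space the same holds with a constant depending on $q$ and $D$ \cite{janson,dg}.
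\item[(F2)] For a square matrix $B$, $\EE\|BZ\|^2\le\|B\|_\op^2\EE\|Z\|^2$. For a polynomial map $F$, Pisier's inequality \cite{pisier} gives $\EE\|F(Z)-\EE F(Z)\|^2\le\frac{\pi^2}4\EE\|\nabla F(Z)Z_1\|^2$.
\item[(F3)] For independent, centered, symmetric $N\times N$ matrices $M_i$ \cite{tropp},
$$\EE\Big\|\sum M_i\Big\|_\op^2\le C\log(2N)\Big\|\sum\EE M_i^2\Big\|_\op+C\log^2(2N)\,\EE\max_i\|M_i\|_\op^2 .$$
\item[(F4)] By Bernstein's inequality on great circles, a polynomial $f$ of degree at most $d$ is $d\|f\|_\infty$-Lipschitz on $\Sph$. Hence $\|f\|_\infty$ is at most twice the maximum of $|f|$ on a net of $C_d^n$ points, and for random $f$,
$$(\EE\|f\|_\infty^2)^{1/2}\le C_d\sup_x\|f(x)\|_q\qquad(q\ge n).$$
Also $d(d+n-2)\|\Pi_df\|_{L^2}^2\le\|\nabla f\|_{L^2}^2\le d^2\|f\|_\infty^2$, where $\nabla$ is the spherical gradient.
\item[(F5)] Let $(U_u)_{0\le u\le1}$ be continuous in law. Suppose that $\frac d{du}\EE f(U_u)=\EE\langle V_u,\nabla f(U_u)\rangle$ for test functions $f$, with $\sup_u\|V_u\|_2<\infty$. Then there is a coupling of $U_0$ and $U_1$ such that, for every seminorm,
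$$(\EE\|U_1-U_0\|^2)^{1/2}\le\int_0^1(\EE\|V_u\|^2)^{1/2}du .$$
This is the superposition principle \cite[Theorem 8.2.1]{ags} for the velocity field $\EE[V_u\mid U_u]$.
\end{enumerate}

Our couplings come from the next lemma. It combines the interpolation of Otto and Villani \cite{ov} with the coordinate-by-coordinate coupling of Talagrand \cite{tal}.

\begin{lemma}\label{lem:transport}
Let $Y=(Y_\ell)$ be a square-integrable vector in a finite orthogonal sum of Euclidean spaces $H_\ell$. Suppose that for each $\ell$ there is a square-integrable $S_\ell\in H_\ell$ with
\begin{equation}\label{eq:defect}
\EE\big[Y_\ell f(Y_{\le\ell})-\nabla_\ell f(Y_{\le\ell})\big]=\EE\big[S_\ell f(Y_{\le\ell})\big]
\end{equation}
for all test functions $f$. Then $Y$ can be coupled with a standard Gaussian $G$ so that $\EE\|Y_\ell-G_\ell\|^2\le\EE\|S_\ell\|^2$ for every $\ell$ and every seminorm on $H_\ell$.
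\end{lemma}
\begin{proof}
Let $U_u=(Y_{<\ell},\,uY_\ell+\sqrt{1-u^2}Z)$. By \eqref{eq:defect} and Gaussian integration by parts, $\frac d{du}\EE f(U_u)=\EE\langle S_\ell,\nabla_\ell f(U_u)\rangle$. The velocity has no component in the earlier blocks. So (F5) couples $Y_{\le\ell}$ with $(Y_{<\ell},G_\ell)$, where $G_\ell$ is standard Gaussian, independent of $Y_{<\ell}$, and satisfies the required bound. Realize each $G_\ell$ as a function of $Y_{\le\ell}$ and fresh randomness. Then $G_\ell$ is independent of $G_{<\ell}$, so $G$ is standard Gaussian.
\end{proof}

We call $\rho$ a \emph{score} for $U$ if $\EE\nabla f(U)=\EE[\rho f(U)]$ for all test functions. It need not be a function of $U$. Suppose that $\rho_j$ is a score for $U_j$, that $T$ is a random tensor, and that the pairs $(U_0,T),(U_1,\rho_1),\dots,(U_m,\rho_m)$ are independent. Removing one derivative at a time gives, for $U=U_0+\dots+U_m$,
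\begin{equation}\label{eq:product}
\EE\big[T\cdot\nabla^mf(U)\big]=\EE\big[T(\rho_1,\dots,\rho_m)f(U)\big].
\end{equation}
On both sides the last $m$ indices of $T$ are contracted.

\section{Results}\label{sec:res}
We begin with polynomial activations.

\begin{theorem}\label{thm:poly}
Let $p$ be a polynomial of degree $d\ge2$. Put $\Delta=k^{-1/2}$ if $p(t)+p(-t)$ is a non-zero constant, and $\Delta=0$ otherwise. There are $a=a(d)>0$ and $c=c(p)>0$ such that the following holds, with implied constants depending only on $p$.
\begin{enumerate}
\item[(a)] If $k\ge n^{d-1}\log^a(2n)$, then
$$\WF_\infty(\cP_kp,\cG_p)\asymp\frac{n^{(d+1)/2}}k+\Delta,\qquad \WF_2(\cP_kp,\cG_p)\asymp\frac{n^{d/2}}k+\Delta .$$
\item[(b)] If $k\le cn^{d-1}$, then
$$\WF_\infty(\cP_kp,\cG_p)\asymp\sqrt{\frac{n^d}k},\qquad \WF_2(\cP_kp,\cG_p)\asymp1 .$$
\end{enumerate}
\end{theorem}

For $\Delta=0$ this replaces the bound $\WF_\infty^2\le C(n^{5d-1/2}/k)^{1/3}$ of \cite{ems}, and their bound $Cn^{2.5d-1.5}/k$ for monomials, by the exact order $n^{d+1}/k^2$. The term $\Delta$ appears when the spherical mean of the network is a multiple of $\sum s_i$ and so lives on a lattice. This is the only case of the theorem in which the rate $k^{-1/2}$ is sharp. For $d\ge3$ the transition is abrupt: within a polylogarithmic window, $\WF_2$ drops from order $1$ to below $n^{1-d/2}$.

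Next, let $\psi(t)=\max(0,t)$ be the ReLU.

\begin{theorem}\label{thm:relu}
Let $L_*$ be the least integer $L\ge1$ with $\binom{n-1+L}{L}\ge k$. For all $n\ge3$ and $k\ge1$,
$$\WF_2^2(\cP_k\psi,\cG_\psi)\asymp\Big(L_*+\frac{L_*^2}n\Big)^{-3/2}.$$
For $n=2$, $\WF_2(\cP_k\psi,\cG_\psi)\asymp1/k$. The implied constants are absolute.
\end{theorem}

The usual estimates for binomial coefficients turn this, for $n\ge3$, into
$$\WF_2(\cP_k\psi,\cG_\psi)\asymp\begin{cases}
1,&k\le n,\\[2pt]
\big(\log(en/\log k)/\log k\big)^{3/4},&n\le k\le e^n,\\[2pt]
n^{-3/4}\,k^{-3/(2n-2)},&k\ge e^n.\end{cases}$$
So a logarithmic rate is unavoidable until the width is exponential in the dimension. (The first arXiv version of \cite{ems} states its logarithmic bound on $\WF_2^2$ with exponent $2$. The Hermite coefficients of $\psi$ give $3/2$, see \cite{klu}, and the case $\log k=\sqrt n$ above rules out $2$.)

At polynomial widths we can treat every activation and identify the constant.

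\begin{theorem}\label{thm:gen}
Let $\sigma\in L^2(\gamma)$, let $d\ge1$ be an integer and let $\eta>0$. If $n\to\infty$ and $n^{d-1+\eta}\le k\le n^{d-\eta}$, then
$$\WF_2^2(\cP_k\sigma,\cG_\sigma)\longrightarrow2\sum_{m>d}\hat\sigma_m^2 .$$
\end{theorem}

\begin{remark*}
The lower bounds on $\WF_2$ hold against every Gaussian process $\cG$, up to a factor $2$. Indeed, Gelbrich's inequality \cite{gel} gives $\WF_2(\cG_\sigma,\cG)\le\WF_2(\cP_k\sigma,\cG)$, and one applies the triangle inequality.

We do not determine the distance inside the window left by Theorem \ref{thm:poly}, and we do not track the dependence of its constants on $d$. Sharp rates for $\tanh$ in fixed dimension, and for the ReLU in $\WF_\infty$, are also not obtained here.
\end{remark*}

\section{Polynomial processes}\label{sec:poly}
In this section $p$ has degree $d\ge2$, and constants may depend on $p$. Those in Proposition \ref{prop:main} and its proof depend only on $d$.

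\subsection{The embedding}
Let $H_m$ be the space of symmetric $m$-tensors over $\RR^n$. We also regard $y\in H_m$ as the function $x\mapsto\langle y,x^{\otimes m}\rangle$ on $\Sph$, so that $\|y\|_{L^2}\le\|y\|_\infty\le|y|$. Let $P_m(w)\in H_m$ be the Hermite tensor, defined by $\langle P_m(w),x^{\otimes m}\rangle=h_m(w\cdot x)$ for $x\in\Sph$. The vector $(P_1(w),\dots,P_d(w))$ is centered and isotropic. With $t_i=s_i/\sqrt k$,
\begin{equation}\label{eq:embed}
\cP_kp=\hat p_0\,\bar s+\sum_{m=1}^d\hat p_mX_m,\qquad \bar s=\sum_it_i,\qquad X_m=\sum_it_iP_m(w_i).
\end{equation}
Replacing $(\bar s,X_1,\dots,X_d)$ by a standard Gaussian vector gives $\cG_p$. The main step is the following estimate.

\begin{proposition}\label{prop:main}
Let $k\ge n^{d-1}\log^a(2n)$, with $a=a(d)$ large, and fix the signs. Then $(X_1,\dots,X_d)$ can be coupled with a standard Gaussian $G$ so that, for every $\ell\le d$,
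$$\EE\|X_\ell-G_\ell\|_{L^2}^2+\frac1n\EE\|X_\ell-G_\ell\|_\infty^2\le C(1+\bar s^2)\frac{n^d}{k^2}.$$
\end{proposition}

Until the end of its proof the signs are fixed. Set
$$r=\lceil\log k\rceil,\qquad\eps=k^{-4},\qquad\delta=n^{d-1}/k .$$
Since $n\le k$, the proposition is trivial for bounded $k$, so we assume that $k$ is large. Considering $k\ge n^{2d}$ and $k<n^{2d}$ separately, we then get $\delta\le r^{-(a-1)}$.

Fix $\ell\le d$. Write $H=H_1\oplus\dots\oplus H_\ell$, $P=(P_1,\dots,P_\ell)$, $X_I=\sum_{i\in I}t_iP(w_i)$ and $X=X_{[k]}$. Note that $\dim H\le Cn^d\le Ck^2$. Let $J=\nabla P(w)$, a $\dim H\times n$ matrix. Since $\partial_vP_m$ is the symmetrization of $\sqrt m\,v\otimes P_{m-1}$,
\begin{equation}\label{eq:omega}
\|J\|_\op^2\le\omega:=d\sum_{m=0}^{d-1}|P_m(w)|^2,\qquad\|\omega\|_q\le Cq^dn^{d-1}\quad(q\ge1),
\end{equation}
where the second bound is (F1). Let $\Lambda$ be the operator on $H$ that multiplies $H_m$ by $m$, and let $\kappa_m$ be the $m$th cumulant tensor of $P=P(w)$. The next lemma uses the iterated kernels of Nourdin and Peccati \cite{np}; see also Fathi \cite{fathi}.

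\begin{lemma}\label{lem:stein}
We have $\EE JJ^T=\Lambda$. There is a centered tensor $\Gamma=\Gamma(w)$ with $\EE|\Gamma|^2\le\dim H\,(Cr^dn^{d-1})^r$ such that, for $t\in\RR$ and test functions $f$,
\begin{align}
\EE[Pf(tP)]&=t\,\EE[\Lambda^{-1}JJ^T\nabla f(tP)]\label{eq:first}\\
&=\sum_{m=1}^r\frac{t^m}{m!}\,\kappa_{m+1}\cdot\EE\nabla^mf(tP)+t^r\,\EE[\Gamma\cdot\nabla^rf(tP)].\label{eq:higher}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the operator that multiplies the $j$th Wiener chaos by $j$. Define
$$\Gamma_0=P,\qquad U_m=\nabla\mathcal N^{-1}(\Gamma_m-\EE\Gamma_m),\qquad\Gamma_{m+1}=\sum_{j=1}^n(U_m)_j\otimes\partial_jP .$$
Gaussian integration by parts gives
$$\EE[(\Gamma_m-\EE\Gamma_m)\cdot\nabla^mf(tP)]=t\,\EE[\Gamma_{m+1}\cdot\nabla^{m+1}f(tP)].$$
As $\Gamma_1=\Lambda^{-1}JJ^T$, the case $m=0$ is \eqref{eq:first}, and isotropy gives $\EE JJ^T=\Lambda$. Iterating gives \eqref{eq:higher}, with $\Gamma=\Gamma_r-\EE\Gamma_r$ and with $\EE\Gamma_m$ in place of $\kappa_{m+1}/m!$. Take $f(y)=e^{i\langle\theta,y\rangle}$, divide by $\EE f(tP)$ and compare powers of $t$. This shows that $\kappa_{m+1}/m!$ is the symmetrization of $\EE\Gamma_m$ in its last $m$ indices, which proves \eqref{eq:higher}.

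The polynomial $U_m$ has degree at most $(m+1)d$, and $\EE|U_m|^2\le\EE|\Gamma_m|^2$. By \eqref{eq:omega}, H\"older's inequality and (F1),
$$\EE|\Gamma_{m+1}|^2\le\EE[\omega|U_m|^2]\le\|\omega\|_{m+2}\|U_m\|_{2+2/(m+1)}^2\le C(m+2)^dn^{d-1}\EE|\Gamma_m|^2 .$$
The bound on $\Gamma$ follows by induction.
\end{proof}

\subsection{A score for a group of neurons}
Identity \eqref{eq:first} provides a score up to a small error. We pass this error to a fresh group of neurons and repeat, until a negligible amount of noise can absorb what is left.

\begin{lemma}\label{lem:score}
Let $1\le m\le r$ and $|I|\ge k/(4m)$. Then $U=X_I+\sqrt{\eps/m}\,Z$ has a score $\rho$, depending only on $Z$ and $(w_i)_{i\in I}$, such that $\EE\|\rho\|^2\le Cm\,\EE\|Z\|^2$ for every seminorm on $H$.
\end{lemma}
\begin{proof}
Split $I$ into sets $I_1,\dots,I_r$ with relative sizes $\alpha_j=|I_j|/k$ satisfying $\alpha_1\ge1/(8m)$ and $\alpha_j\ge1/(16r^2)$. Put
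$$B_j=\Id-\frac1{|I_j|}\sum_{i\in I_j}\Lambda^{-1}J_iJ_i^T,\qquad J_i=\nabla P(w_i).$$
By \eqref{eq:first}, conditionally on the weights outside $I_j$,
$$\EE\nabla f(U)=\EE[\alpha_j^{-1}X_{I_j}f(U)]+\EE[B_j\nabla f(U)].$$
Apply this for $j=1,\dots,r$ in turn, and then integrate by parts in $Z$. We obtain the score
\begin{equation}\label{eq:rho}
\rho=\sum_{j=1}^r\alpha_j^{-1}B_1\cdots B_{j-1}X_{I_j}+\sqrt{m/\eps}\,B_1\cdots B_rZ .
\end{equation}

By \eqref{eq:omega} and (F1), $\|\EE(JJ^T)^2\|_\op\le\sup_{|v|=1}\EE[\omega|J^Tv|^2]\le Cn^{d-1}$. Moreover
$$\EE\max_{i\le k}\|J_iJ_i^T\|_\op^2\le k^{1/r}\|\omega\|_{2r}^2\le Cr^{2d}n^{2d-2}.$$
Hence (F3) gives $\EE\|B_j\|_\op^2\le Cr^3\delta+Cr^{2d+6}\delta^2\le r^{-4}$ when $a$ is large.

Given the weights, $\sum_{i\in I_j}t_iJ_iZ_i$ is Gaussian with covariance $\alpha_j\Lambda(\Id-B_j)$. So (F2) yields, for every seminorm,
\begin{equation}\label{eq:dom}
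\EE\|X_{I_j}\|^2\le C\alpha_j\,\EE\|Z\|^2 .
\end{equation}
Apply \eqref{eq:dom} to the seminorm $\|B_1\cdots B_{j-1}\,\cdot\,\|$, which is independent of $X_{I_j}$, and use (F2) again. From \eqref{eq:rho},
$$(\EE\|\rho\|^2)^{1/2}\le C\Big(\sqrt m+\sum_{j\ge2}r\cdot r^{-2(j-1)}+\sqrt r\,k^2r^{-2r}\Big)(\EE\|Z\|^2)^{1/2}.$$
The bracket is at most $C\sqrt m$, because $r^{-2r}\le k^{-2\log r}$.
\end{proof}

If $\rho_1,\dots,\rho_m$ are independent scores of this kind and $T$ is independent of them, we may replace them by Gaussians one at a time:
\begin{equation}\label{eq:replace}
\EE\|T(\rho_1,\dots,\rho_m)\|^2\le(Cm)^m\,\EE\|T(Z_1,\dots,Z_m)\|^2 .
\end{equation}

\subsection{The cumulants}
Let $K_m\in H_\ell$ be the top block of the vector $\kappa_{m+1}(Z_1,\dots,Z_m)\in H$. Only the top block is needed in \eqref{eq:defect}. This matters, since the lower blocks can be much larger as functions on the sphere.

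\begin{lemma}\label{lem:cum}
For $m\ge2$ let $\beta_m=d+(d-1)\max(m-3,0)$. Then
$$\EE\|K_m\|_{L^2}^2+\frac1n\EE\|K_m\|_\infty^2\le m^{Cm}n^{\beta_m}.$$
\end{lemma}
\begin{proof}
By (F4) it is enough to show that $\|\langle K_m,x^{\otimes\ell}\rangle\|_q\le m^{Cm}\sqrt q\,n^{\beta_m/2}$ for $x\in\Sph$ and even $q\le n+1$.

By the diagram formula for cumulants \cite{pt}, $\langle K_m,x^{\otimes\ell}\rangle$ is a sum of at most $m^{Cm}$ contractions $W$, with coefficients at most $1$. Each is indexed by a connected multigraph without loops on $\{0,\dots,m\}$. Vertex $0$ has degree $\ell$ and carries $x^{\otimes\ell}$. Vertex $j\ge1$ has degree at most $\ell$ and carries the corresponding block of $Z_j$. The sum runs over all matchings of the indices, so we may replace these symmetric blocks by tensors with independent standard Gaussian entries.

Delete vertex $0$, and suppose that $e$ edges and $\nu$ components remain. By Wick's formula and $|x|=1$,
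$$\EE W^q=\sum_{\pi_1,\dots,\pi_m}\ \prod_{\text{remaining edges }ij}n^{\mathrm{cyc}(\pi_i,\pi_j)} .$$
Here the $\pi_j$ are pairings of $[q]$, and $\mathrm{cyc}$ counts the cycles in the union of two pairings. For fixed $\pi'$ we have
$$\sum_\pi n^{\mathrm{cyc}(\pi,\pi')}=\EE|w|^q\le(2n)^{q/2}.$$
Choose a rooted spanning forest. Bound the factor of each edge outside it by $n^{q/2}$, and sum over the pairings from the leaves to the roots. Each root contributes at most $q^{q/2}$. Thus
$$\|W\|_q\le q^{\nu/2}(2n)^{e/2}\le\sqrt q\,(2n)^{(e+\nu-1)/2}.$$

It remains to check that $e+\nu-1\le\beta_m$. In each component, order the vertices so that every one is adjacent to $0$ or to an earlier vertex. Each vertex then has at most $d-1$ edges to later vertices, and the last has none. Hence $e\le(d-1)(m-\nu)$. This settles the case $m=2$. For $\nu\ge2$ and $m\ge3$ it gives $e+\nu-1\le1+(d-1)(m-2)=\beta_m$. For $\nu=1$ and $m\ge3$, counting degrees gives $e\le(m-1)\ell/2\le\beta_m$.
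\end{proof}

\subsection{The upper bounds}
\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $Y=X+\sqrt\eps Z$. Apply \eqref{eq:higher} to each neuron, conditionally on everything else. Since $\kappa_2=\Id$,
$$\EE[Yf(Y)-\nabla f(Y)]=\EE[\sqrt\eps Zf(Y)]+\sum_{m=2}^r\frac{c_m}{m!}\kappa_{m+1}\cdot\EE\nabla^mf(Y)+\EE[(R'+R'')\cdot\nabla^rf(Y)].$$
Here $c_m=\sum_it_i^{m+1}$, $R'=\sum_{i\le k/2}t_i^{r+1}\Gamma(w_i)$, and $R''$ is the same sum over $i>k/2$.

For the $m$th term, split the neurons into $m$ nearly equal groups and the noise into $m$ independent parts. For $R'$, split the neurons $i>k/2$ and the noise into $r$ parts, and treat $R''$ symmetrically. Lemma \ref{lem:score} and \eqref{eq:product} turn the right-hand side into $\EE[Sf(Y)]$, where
$$S=\sqrt\eps Z+\sum_{m=2}^r\frac{c_m}{m!}\kappa_{m+1}(\rho^{m}_1,\dots,\rho^m_m)+R'(\rho_1',\dots,\rho_r')+R''(\rho''_1,\dots,\rho''_r).$$

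We have $\EE|\sqrt\eps Z|^2\le Ck^{-2}$. The summands of $R'$ are independent and centered, so by \eqref{eq:replace} and Lemma \ref{lem:stein},
$$\EE|R'(\rho_1',\dots,\rho_r')|^2\le(Cr)^rk^{-r}\EE|\Gamma|^2\le\dim H\,(Cr^{d+1}\delta)^r\le k^{-2}.$$
The same holds for $R''$. Also $c_2=\bar s/k$ and $|c_m|\le k^{-(m-1)/2}$. Let $\|\cdot\|$ be either $\|\cdot\|_{L^2}$ or $n^{-1/2}\|\cdot\|_\infty$ on $H_\ell$. By \eqref{eq:replace} and Lemma \ref{lem:cum}, the top block of $S$ satisfies
$$(\EE\|S_\ell\|^2)^{1/2}\le C\,\frac{n^{d/2}}k\Big(1+|\bar s|+\sum_{m=3}^rm^{Cm}\delta^{(m-3)/2}\Big).$$
The sum is bounded when $a$ is large, since $m^{Cm}\le r^{4C(m-3)}$ for $4\le m\le r$.

This verifies \eqref{eq:defect} for every $\ell\le d$. Lemma \ref{lem:transport} couples $(X_1,\dots,X_d)+\sqrt\eps Z$ with $G$, and removing the noise costs at most $C/k$.
\end{proof}

To handle the constant term in \eqref{eq:embed}, we use the telescoping argument of Zhai \cite{zhai}.

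\begin{lemma}\label{lem:bin}
For $v\ge0$, $\ \cW_2(\bar s+\sqrt vZ,\sqrt{1+v}\,Z)\le C\min\big(k^{-1/2},\,k^{-1}v^{-1/2}\big)$.
\end{lemma}
\begin{proof}
For $\theta^2\le1/2$, the $\chi^2$-divergence of $\theta s+\sqrt{1-\theta^2}Z$ from $\gamma$ is $\sum_{m\ge1}\theta^{2m}(\EE h_m(s))^2$. This is at most $C\theta^8$, because the first three terms vanish and $\sup_m|h_m(1)|<\infty$. By Talagrand's inequality \cite{tal}, $\cW_2^2\le2\chi^2$. After scaling we get, for $u\ge1/k$,
$$\cW_2\big(s/\sqrt k+\sqrt uZ,\sqrt{u+1/k}\,Z\big)\le Ck^{-2}u^{-3/2}.$$
If $v\ge1/k$, replace the signs by Gaussians one at a time and sum this bound over $u=v+i/k$, $0\le i<k$. If $v<1/k$, first raise $v$ to $1/k$, at a cost of at most $2/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}, upper bounds]
(a) The vector $G$ of Proposition \ref{prop:main} has the same law for every choice of signs, so it is independent of them. As $\EE\bar s^2=1$, the network is within the claimed distances of $\hat p_0\bar s+\cG_{p-\hat p_0}$, where the two summands are independent. If $\hat p_0=0$ we are done.

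Otherwise, let $\zeta$ be the spherical mean of $\cG_{p-\hat p_0}$. It is independent of $\cG_{p-\hat p_0}-\zeta$, and its variance is $\sum_{m\ge1}\hat p_m^2\int(x\cdot y)^mdy$. If $\Delta=0$, then $\hat p_m\ne0$ for some even $m\ge2$, and the variance is at least $cn^{-d/2}$. By Lemma \ref{lem:bin}, replacing $\hat p_0\bar s+\zeta$ by a Gaussian then costs at most $Cn^{d/4}/k$. If $\Delta\neq0$, it costs at most $C\Delta$.

(b) The bound on $\WF_2$ is trivial. For independent symmetric variables $\eta_i$ with log-convex tails and $q\ge2$, it is shown in \cite{hmo} that
$$\Big\|\sum\eta_i\Big\|_q\le C\Big(\sum\EE|\eta_i|^q\Big)^{1/q}+C\sqrt q\Big(\sum\EE\eta_i^2\Big)^{1/2}.$$
The variable $|p(w\cdot x)|$ is stochastically dominated by $C+C\mathcal E^{d/2}$, with $\mathcal E$ exponential. By the contraction principle,
$$\|\cP_kp(x)\|_n\le C(\sqrt n+k^{1/n-1/2}n^{d/2})\le C\sqrt{n^d/k}.$$
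Now (F4) gives $\EE\|\cP_kp\|_\infty\le C\sqrt{n^d/k}$, and also $\EE\|\cG_p\|_\infty\le C\sqrt n$.
\end{proof}

\subsection{The lower bounds}
A narrow network lies close to one of a few low-dimensional subspaces, and a Gaussian process does not. We state this for an arbitrary activation.

\begin{lemma}\label{lem:sub}
Let $\sigma\in L^2(\gamma)$. Let $\mathcal B\subset\{1,\dots,L\}$ be a set of degrees for which the functions $a_\ell$ in \eqref{eq:fh} are multiples of a single function. Put $V=\sum_{\ell\in\mathcal B}v_\ell$, assumed positive, and $\lambda=\max_{\ell\in\mathcal B}v_\ell/D_\ell$. For every coupling and every $\theta\in(0,1)$,
$$\sum_{\ell\in\mathcal B}\EE\|\Pi_\ell(\cP_k\sigma-\cG_\sigma)\|_{L^2}^2\ge2V\Bigg(1-\theta-C\sqrt{\frac{\lambda k}V\log\Big(2+\frac{(CL/\theta)^{n-1}}k\Big)}\Bigg),$$
where $C$ is absolute.
\end{lemma}
\begin{proof}
Let $F$ and $G$ be the projections of the two processes onto the degrees in $\mathcal B$. Then $F=k^{-1/2}\sum_is_ib(|w_i|)\phi(w_i/|w_i|)$, where $\EE b(|w|)^2=1$ and $\|\phi(u)\|_{L^2}^2=V$ for all $u\in\Sph$. The inner product $\langle\phi(u),\phi(u')\rangle$ is a trigonometric polynomial of degree at most $L$ in the angle between $u$ and $u'$, and it is bounded by $V$. Bernstein's inequality for its second derivative shows that $\phi$ is $L\sqrt V$-Lipschitz.

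Round each $w_i/|w_i|$ to a $(\theta/L)$-net of $M\le(CL/\theta)^{n-1}$ points, and call the resulting sum $F'$. Thanks to the signs, $\EE\|F-F'\|_{L^2}^2\le\theta^2V$ and $\EE\|F'\|_{L^2}^2=V$. Moreover $F'$ lies in one of at most $\binom{M+k}k$ fixed subspaces $E$, each of dimension at most $k$. The norm of the projection $G_E$ of $G$ onto $E$ has mean at most $\sqrt{\lambda k}$, and it is a $\sqrt\lambda$-Lipschitz function of a standard Gaussian. Therefore
$$\EE\max_E\|G_E\|_{L^2}^2\le C\lambda\Big(k+\log\binom{M+k}k\Big)\le C\lambda k\log(2+M/k).$$
Finally, $\langle F,G\rangle\le\|F-F'\|_{L^2}\|G\|_{L^2}+\|F'\|_{L^2}\max_E\|G_E\|_{L^2}$. Apply Cauchy--Schwarz and use $\EE\|F-G\|_{L^2}^2=2V-2\EE\langle F,G\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}, lower bounds]
(b) By \eqref{eq:vl}, $v_d\asymp1$, and $D_d\asymp n^d$. For small $c$, Lemma \ref{lem:sub} with $\mathcal B=\{d\}$ and $\theta=1/4$ gives $\WF_2^2\ge v_d$. A small $c$ also forces $n$ to be large. Evaluating the network at $w_1/|w_1|$ and averaging over the other signs, we get
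$$\EE\|\cP_kp\|_\infty\ge k^{-1/2}\EE\big|p(|w_1|)\big|\ge c'\sqrt{n^d/k}.$$
For small $c$ this is at least twice $\EE\|\cG_p\|_\infty\le C\sqrt n$.

(a) If $\Delta\ne0$, the spherical means of the two processes are $\hat p_0\bar s$ and a Gaussian of variance $\hat p_0^2$. The first lives on a lattice of spacing $2|\hat p_0|/\sqrt k$, so both distances are at least $c\Delta$.

For the main term, let $\Pi$ be the projection of $H_d$ onto traceless tensors. Put
$$T=D_d^{-1/2}\,\Pi X_d,\qquad T'=D_d^{-1/2}\,\Pi Z .$$
Up to the factor $\sqrt{v_d}\asymp1$, these are isometric copies of $\Pi_d\cP_kp$ and $\Pi_d\cG_p$. By the last inequality in (F4), both lower bounds follow from
\begin{equation}\label{eq:w1}
\cW_1(T,T')\ge c\,n^{d/2}/k .
\end{equation}
Proposition \ref{prop:main} already gives $\cW_2(T,T')\le Cn^{d/2}/k$.

We will find functions $Q$ and $h\ge0$ such that $\EE h(T)^4+\EE h(T')^4\le C$ and
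\begin{equation}\label{eq:Q}
\EE Q(T)-\EE Q(T')\ge\frac ck,\qquad|Q(y)-Q(y')|\le Cn^{-d/2}\max(h(y),h(y'))\,|y-y'| .
\end{equation}
This implies \eqref{eq:w1}. Indeed, let $Q_1$ be a $Cn^{-d/2}t$-Lipschitz extension of the restriction of $Q$ to $\{h\le t\}$. The increment of $Q-Q_1$ between $y$ and $y'$ vanishes unless $\max(h(y),h(y'))>t$. So it is at most $Cn^{-d/2}t^{-1}\max(h(y),h(y'))^2|y-y'|$. Using a $\cW_1$-optimal coupling for $Q_1$ and a $\cW_2$-optimal one for $Q-Q_1$, we get
$$\frac ck\le Cn^{-d/2}\,t\,\cW_1(T,T')+\frac C{kt},$$
and we take $t$ to be a large constant.

Our $Q$ will be a polynomial of degree four; such statistics are also used in \cite{dk}. Write $T=k^{-1/2}\sum\xi_i$, where $\xi$ is the multiple of $s\,\Pi w^{\otimes d}$ with $\EE|\xi|^2=1$. Since $\xi$ is symmetric and has the covariance of $T'$,
\begin{equation}\label{eq:four}
\EE Q(T)-\EE Q(T')=\frac1k\big(\EE Q(\xi)-\EE Q(T')\big).
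\end{equation}

If $n$ is bounded, take $Q(y)=|y|^4$ and $h(y)=|y|^3$. Then \eqref{eq:Q} holds, because $D_d\ge n$ and
$$\EE|\xi|^4=\frac{\EE|w|^{4d}}{(\EE|w|^{2d})^2}\ge1+\frac{2d}n>1+\frac2{D_d}=\EE|T'|^4 .$$

If $n$ is large, let $\bar y$ be the tensor $y$ written as an $n\times n^{d-1}$ matrix, and take
$$Q(y)=|\bar y\bar y^T-\Id/n|^2,\qquad h(y)=n^{d-1}Q(y)+n\|\bar y\|_\op^2 .$$
The second part of \eqref{eq:Q} follows from $|\bar y\bar y^T-\bar y'\bar y'^T|\le(\|\bar y\|_\op+\|\bar y'\|_\op)|y-y'|$. By rotation invariance $\EE\,\bar T'\bar T'^T=\Id/n$. The Gaussian Poincar\'e inequality, applied to each entry, then gives $\EE Q(T')\le4n/D_d\le Cn^{1-d}$.

With $u=w/|w|$ we have
$$|\xi|^2\ge|\bar\xi\bar\xi^T|\ge\langle\xi,u^{\otimes d}\rangle^2=|\Pi u^{\otimes d}|^2|\xi|^2\ge2^{1-d}|\xi|^2 .$$
The last step tests $u^{\otimes d}$ against the traceless tensor $\mathrm{Re}\,(u+iu')^{\otimes d}$, where $u'\perp u$ is a unit vector. Hence $\EE Q(\xi)=\EE|\bar\xi\bar\xi^T|^2-1/n\asymp1$. Now \eqref{eq:four} gives the first part of \eqref{eq:Q}, and also $\EE Q(T)\le Cn^{1-d}$.

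The argument for \eqref{eq:dom}, applied to all $k$ neurons, and the standard bound for Gaussian matrices give
$$\EE\|\bar T\|_\op^2\le C\,\EE\|\bar T'\|_\op^2\le C(n+n^{d-1})/D_d\le C/n .$$
So $h(T)$ and $h(T')$ have bounded means, and by (F1) they have bounded fourth moments.
\end{proof}

\section{General activations}\label{sec:gen}
\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $p=\sum_{m\le d}\hat\sigma_mh_m$. Then $\WF_2(\cP_kp,\cG_p)\to0$. This follows from Theorem \ref{thm:poly} if $\deg p\ge2$. Otherwise it follows from Lemma \ref{lem:bin}, as $X_1$ is exactly Gaussian and independent of $\bar s$.

We have $\cP_k\sigma=\cP_kp+\cP_k(\sigma-p)$. We may also write $\cG_\sigma=\cG_p+\cG_{\sigma-p}$, with the last summand independent of everything else. Then
$$\EE\|\cP_k(\sigma-p)-\cG_{\sigma-p}\|_{L^2}^2=2\sum_{m>d}\hat\sigma_m^2,$$
and the triangle inequality gives the upper bound.

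For fixed $\ell>d$ we have $kn=o(D_\ell)$. By Lemma \ref{lem:sub} with $\mathcal B=\{\ell\}$ and \eqref{eq:vl}, degree $\ell$ contributes at least $2(1-\theta-o(1))\hat\sigma_\ell^2$ to the cost of any coupling. Sum over finitely many $\ell$, and let $\theta\to0$.
\end{proof}

\subsection{ReLU activation}
From now on $\sigma=\psi$ and all constants are absolute. By homogeneity, $a_\ell(|w|)=\mu_\ell|w|$ in \eqref{eq:fh}, so $v_\ell=n\mu_\ell^2D_\ell$. The coefficients are classical, see \cite[Appendix D]{bach}. They vanish for odd $\ell\ge3$, and for even $\ell\ge2$,
$$|\mu_\ell|=\frac{\Gamma(\frac n2)\,\Gamma(\frac{\ell-1}2)}{4\pi\,\Gamma(\frac{\ell+n+1}2)},\qquad D_\ell=\frac{2\ell+n-2}{\ell+n-2}\binom{\ell+n-2}\ell .$$
Put $\tau(\ell)=(\ell+\ell^2/n)^{-3/2}$. Since $\Gamma(z)^2\asymp4^{-z}z^{-1/2}\Gamma(2z)$ for $z\ge1/2$, we get, uniformly in $n$,
\begin{equation}\label{eq:spec}
v_\ell\asymp\tau(\ell)/\ell\quad(\ell\ge2\text{ even}),\qquad\sum_{\ell>L}v_\ell\le C\tau(L)\quad(L\ge1).
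\end{equation}
Also $v_0,v_1\le1/2$.

Let $N_\ell=D_0+\dots+D_\ell$ and $M_\ell=\binom{n-1+\ell}\ell=\prod_{j=1}^{n-1}(1+\ell/j)$. Then $M_\ell\le N_\ell\le2M_\ell$, and for $\ell\ge1$,
\begin{equation}\label{eq:double}
\frac{M_{2\ell}}{M_\ell}=\prod_{j=1}^{n-1}\frac{j+2\ell}{j+\ell}\ge\frac{n+1}2\ge\sqrt n .
\end{equation}

As in \cite{klu}, we work with the harmonic coefficients of the network. We add a different amount $\eps_\ell$ of noise to each degree. The point of the next bound is that it is quadratic in both $\eps_\ell$ and $N_\ell/k$.

\begin{proposition}\label{prop:relu}
Let $k\ge4$, and let $\eps_0,\dots,\eps_L>0$ satisfy $\sum_{\ell\le L}D_\ell/\eps_\ell\le k/100$. Then
$$\WF_2^2(\cP_k\psi,\cG_\psi)\le C\sum_{\ell\le L}v_\ell\Big(n\eps_\ell^2+\frac{n^3N_\ell^2}{k^2}\Big)+C\sum_{\ell>L}v_\ell .$$
\end{proposition}
\begin{proof}
Let $A=|w|/\sqrt n$ and $\Phi=(\Phi_\ell(w/|w|))_{\ell\le L}$. These are independent, and $\xi=sA\Phi$ is symmetric and isotropic. Put $X_I=k^{-1/2}\sum_{i\in I}\xi_i$ and $X=X_{[k]}$. Up to sign, the harmonic coefficients of $\cP_k\psi$ in degree $\ell$ are $\sqrt{v_\ell/D_\ell}\,X_\ell$. The degrees above $L$ cost at most $4\sum_{\ell>L}v_\ell$. So it suffices to couple $X$ with a standard Gaussian $G$ so that
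\begin{equation}\label{eq:goal}
\EE|X_\ell-G_\ell|^2\le CD_\ell\big(n\eps_\ell^2+n^3N_\ell^2/k^2\big),\qquad\ell\le L.
\end{equation}
Let $\Theta$ multiply block $\ell$ by $1/\eps_\ell$. Then $\langle\Phi,\Theta\Phi\rangle=\tr\Theta\le k/100$.

\emph{Step 1: scores.} We claim that for $|I|\ge k/6$ and $0<u\le1$, the vector $U=X_I+u\Theta^{-1/2}Z$ has a score $\rho$ with
\begin{equation}\label{eq:rscore}
\EE\rho\rho^T\preceq C(n+u^{-2})\,\Id .
\end{equation}
The density of $A$ is proportional to $t^{n-1}e^{-nt^2/2}$, so $\EE[Ag'(A)]=n\EE[(A^2-1)g(A)]$. For $i\in I$ this gives
$$\EE[A_i\Phi_i\Phi_i^T\nabla f(U)]=n\sqrt k\,\EE[s_i(A_i^2-1)\Phi_if(U)].$$
Let $B=\Id-(|I|\,\EE A)^{-1}\sum_{i\in I}A_i\Phi_i\Phi_i^T$, which has mean zero. Integrating by parts in $Z$ in the term $\EE[B\nabla f(U)]$, we find the score
$$\rho=\frac{n\sqrt k}{|I|\,\EE A}\sum_{i\in I}s_i(A_i^2-1)\Phi_i+u^{-1}B\Theta^{1/2}Z .$$
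As $\mathrm{Var}(A^2)=2/n$ and $\EE A\ge c$, the first term has covariance at most $Cn\,\Id$. For the second term and a unit vector $y$,
$$\EE|\Theta^{1/2}By|^2\le\frac C{|I|}\EE\big[A^2\langle\Phi,\Theta\Phi\rangle\langle\Phi,y\rangle^2\big]=\frac{C\tr\Theta}{|I|}\le C .$$
This proves \eqref{eq:rscore}.

\emph{Step 2: adding the noise.} Let $U_u=X+u\Theta^{-1/2}Z$, with score $\rho_u$, and let $Y=U_1$. Then
$$\frac d{du}\EE f(U_u)=u\,\EE\tr(\Theta^{-1}\nabla^2f(U_u))=\EE\langle u\Theta^{-1}\rho_u,\nabla f(U_u)\rangle .$$
By \eqref{eq:rscore} and (F5), there is a coupling with $\EE|X_\ell-Y_\ell|^2\le Cn\eps_\ell^2D_\ell$ for all $\ell$.

\emph{Step 3: from $Y$ to the Gaussian.} We verify \eqref{eq:defect}. Fix $\ell$ and discard the blocks above it, which only decreases $\tr\Theta$. The noise contributes $\eps_\ell\EE\nabla_\ell f(Y)$ to the left-hand side of \eqref{eq:defect}. By Step 1, this equals $\EE[S'f(Y)]$ with $\EE|S'|^2\le Cn\eps_\ell^2D_\ell$.

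For the rest, let $Y'=Y-\xi_k/\sqrt k$ and $F(y)=\EE f(Y'+y)$. Let $\xi$ be a fresh copy of $\xi_k$, and let $\xi^{(\ell)}$ be its top block. By exchangeability, Taylor's formula, and the symmetry and isotropy of $\xi$,
\begin{align*}
\EE[X_\ell f(Y)-\nabla_\ell f(Y)]&=\EE\big[\sqrt k\,\xi^{(\ell)}F(\xi/\sqrt k)-\nabla_\ell F(\xi/\sqrt k)\big]\\
&=\frac1k\int_0^1\EE\big[T_t(\xi)\cdot\nabla^3f(Y'+t\xi/\sqrt k)\big]dt .
\end{align*}
Here
$$T_t(\xi)=\tfrac12(1-t)^2\,\xi^{(\ell)}\otimes\xi^{\otimes3}-(1-t)\,\Id_\ell\otimes\xi^{\otimes2},$$
and $\Id_\ell$ is the projection onto block $\ell$.

Write $Z=\frac12(Z_0+Z_1+Z_2+Z_3)$, and split $[k-1]$ into three sets $I_j$ of size at least $k/6$. Let $\rho_j$ be the score of $X_{I_j}+\frac12\Theta^{-1/2}Z_j$ from Step 1. By \eqref{eq:product}, these three scores absorb $\nabla^3$. Next, $Y'+t\xi/\sqrt k$ is obtained from $Y$ by shifting $Z_0$ by
$$\eta=2\Theta^{1/2}(t\xi-\xi_k)/\sqrt k,\qquad|\eta|\le(A+A_k)/5 .$$
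By the Cameron--Martin formula, the integral above, with its factor $1/k$, equals $\EE[S''f(Y)]$, where
$$S''=\frac1k\int_0^1\EE_\xi\big[e^{\langle\eta,Z_0\rangle-|\eta|^2/2}\,T_t(\xi)\big](\rho_1,\rho_2,\rho_3)\,dt$$
and $\EE_\xi$ averages over $\xi$ only.

The tensor $\EE_\xi[\,\cdot\,]$ is independent of the scores. By \eqref{eq:rscore}, contracting it with them multiplies its mean square by at most $Cn^3$. To compute that mean square, introduce a second copy $\xi'$, with corresponding $A',\Phi',\eta'$. Averaging the two exponentials over $Z_0$ gives
$$e^{\langle\eta,\eta'\rangle}\le e^{(A^2+A'^2+2A_k^2)/25}.$$
For the two parts of $T_t$, the relevant inner products satisfy
\begin{align*}
|\langle\xi^{(\ell)},\xi'^{(\ell)}\rangle\langle\xi,\xi'\rangle^3|&\le(AA')^4D_\ell N_\ell\langle\Phi,\Phi'\rangle^2,\\
D_\ell\langle\xi,\xi'\rangle^2&=(AA')^2D_\ell\langle\Phi,\Phi'\rangle^2 .
\end{align*}
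Now $\EE\langle\Phi,\Phi'\rangle^2=N_\ell$, and $\EE[(1+A^4)e^{2A^2/25}]\le C$ uniformly in $n$. Treating the two parts separately, we conclude that $\EE|S''|^2\le Cn^3D_\ell N_\ell^2/k^2$. Lemma \ref{lem:transport} with $S_\ell=S'+S''$, together with Step 2, gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relu}]
\emph{Upper bound for $n\ge3$.} If $L_*\le8$, then $\tau(L_*)\asymp1$ and there is nothing to prove. Otherwise let $L=\lfloor(L_*-1)/8\rfloor$, so that $\tau(L)\asymp\tau(L_*)$. By \eqref{eq:double}, $n^{3/2}N_L\le2M_{8L}<2k$. Choose
$$\eps_\ell=800\,N_\ell^{7/8}N_L^{1/8}/k .$$
This is admissible, since $\sum_{\ell\le L}D_\ell N_\ell^{-7/8}\le\int_0^{N_L}x^{-7/8}dx=8N_L^{1/8}$. Proposition \ref{prop:relu} and \eqref{eq:spec} give
$$\WF_2^2(\cP_k\psi,\cG_\psi)\le C\sum_{\ell\le L}v_\ell\,(N_\ell/N_L)^{7/4}+C\tau(L).$$
For $\ell\le L$, \eqref{eq:spec} gives $v_\ell\le C\tau(L)L^3(\ell+1)^{-4}$. Since $n\ge3$, the product formula for $M_\ell$ gives $N_\ell/N_L\le C(\ell+1)^2/L^2$. So the sum is at most
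$$C\tau(L)L^{-1/2}\sum_{\ell\le L}(\ell+1)^{-1/2}\le C\tau(L).$$

\emph{Upper bound for $n=2$.} We may assume $k\ge4$. Here $D_\ell\le2$ and $v_\ell\le C(\ell+1)^{-4}$. Take $L=k$ and $\eps_\ell=1000(\ell+1)^{5/4}/k$. Proposition \ref{prop:relu} gives
$$\WF_2^2(\cP_k\psi,\cG_\psi)\le Ck^{-2}\sum_\ell(\ell+1)^{-3/2}+Ck^{-3}\le Ck^{-2}.$$

\emph{Lower bound for all $n$.} Let $L=2^jL_*$, where $j$ is a large absolute constant. By \eqref{eq:double}, $M_L\ge n^{j/2}k$. Apply Lemma \ref{lem:sub} with $\mathcal B=\{L,\dots,2L\}$ and $\theta=1/4$. By \eqref{eq:spec}, $V\asymp\tau(L)$ and
$$\lambda\le\frac{CV}{LD_L}\le\frac{CV}{M_L}.$$
Since $M_L\ge(L/n)^{n-1}$, we have $(CL)^{n-1}\le(Cn)^{n-1}M_L$. The expression under the square root in the lemma is therefore at most
$$C\,\frac k{M_L}\Big(n^2+\log\Big(2+\frac{M_L}k\Big)\Big),$$
which is as small as we wish when $j$ is large. Hence $\WF_2^2(\cP_k\psi,\cG_\psi)\ge V\ge c\,\tau(L_*)$.

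\emph{Lower bound for $n=2$.} The previous bound covers bounded $k$. For large $k$ we use the one-point marginals, whose laws do not depend on $x$. From $\EE\psi(Z)^2=1/2$ and $\EE\psi(Z)^4=3/2$ we get
$$\EE\cos\cP_k\psi(x)=\Big(1-\frac1{4k}+\frac1{16k^2}+O(k^{-3})\Big)^k=e^{-1/4}\Big(1+\frac1{32k}+O(k^{-2})\Big),$$
whereas $\EE\cos\cG_\psi(x)=e^{-1/4}$. The cosine is $1$-Lipschitz, so $\WF_2(\cP_k\psi,\cG_\psi)\ge c/k$.
\end{proof}

\end{document}
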